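\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bs}{\mathbf s}
\newcommand{\bA}{\mathbf A}
\newcommand{\on}{\overline n}
\newcommand{\un}{\underline n}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

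\title{Nodal Domain Theorems \`a la Courant\\ with a Capacity Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H(\Om_0)=-\Delta+V$ be a Dirichlet Schr\"odinger operator on a bounded open subset of $\R^d$, $d\ge2$, and let $\Om_1,\dots,\Om_k$ be disjoint open subsets of $\Om_0$. Ancona, Helffer and Hoffmann-Ostenhof generalized Courant's nodal theorem by bounding the sum of the counting functions of the $H(\Om_\ell)$ in terms of the counting function of $H(\Om_0)$. We determine the size of the deficit in their inequality. Up to an error coming from $\pa\Om_0$ and $V$, it is bounded above and below by constant multiples of the capacity, at the scale of one wavelength, of the set left uncovered by the $\Om_\ell$. The constants depend only on $d$, and no regularity is assumed. We deduce an extension of Pleijel's theorem to arbitrary families of subsets, with the optimal exponent, and converse results for the case of equality. The order of the boundary error cannot be improved.
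\end{abstract}

\section{Introduction}

Let $\Om_0\subset\R^d$, $d\ge2$, be a bounded open set and let $V\in L^\infty(\Om_0)$ be real valued. For an open set $\Om\subset\Om_0$ we write $H(\Om)$ for the selfadjoint realization of
\begin{equation}
H=-\Delta+V
\end{equation}
with form domain $W^{1,2}_0(\Om)$. Its eigenvalues, repeated according to multiplicity, are $\la_1(\Om)\le\la_2(\Om)\le\cdots$.

Take pairwise disjoint open subsets $\Om_1,\dots,\Om_k$ of $\Om_0$. Additional Dirichlet conditions raise the eigenvalues, so below a given level the $H(\Om_\ell)$ have together at most as many eigenvalues as $H(\Om_0)$. Ancona, Helffer and Hoffmann-Ostenhof \cite{AHH} proved a refinement of this inequality which takes multiplicities into account and contains Courant's nodal theorem. They also studied the case of equality, and showed that for a rectangle cut into two squares it does not occur at high energy.

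Our purpose is to find how far the inequality is from an equality, for an arbitrary family of subsets and at an individual energy. The answer is a capacity. The difficult half is the lower bound for the deficit. It is false in dimension one, and our proof uses the curvature of the sphere $|\xi|^2=\la$.

The results are stated in Sections \ref{S2} and \ref{S3}. Section \ref{S4} collects the tools, and Section \ref{S5} reduces everything to an estimate for finitely many point sources. Section \ref{S6} contains examples concerning sharpness. The estimate for point sources is proved in Section \ref{S7}.

\section{Main results}\label{S2}

For $\ell=0,\dots,k$ we set, as in \cite{AHH},
\begin{equation}
\un_\ell=\#\{j\,|\;\la_j(\Om_\ell)<\la\},\qquad
\on_\ell=\#\{j\,|\;\la_j(\Om_\ell)\le\la\},
\end{equation}
and $n_\ell=\min(\un_\ell+1,\on_\ell)$. The main theorem of \cite{AHH} states that, if $\Om_0$ is connected and $\la\in\sigma(H(\Om_0))$, then
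\begin{equation}\label{AHH}
\sum_{\ell=1}^k\on_\ell\le n_0+\min_{\ell\ge0}\,(\on_\ell-n_\ell).
\end{equation}
The same inequality holds when $\la\notin\sigma(H(\Om_0))$, and then reads $\sum_{\ell\ge1}\on_\ell\le n_0$.

For a compact set $F\subset\R^d$ and $\la>0$ we define
\begin{equation}\label{cap}
\Ca_\la(F)=\la^{\frac d2-1}\inf_f\int_{\R^d}\big(|\nabla f|^2+\la f^2\big)\,dx,
\end{equation}
where $f\in C_0^\infty(\R^d)$, $0\le f\le1$, and $f=1$ near $F$. We call such functions admissible for $F$. Thus $\Ca_\la(F)=\Ca_1(\sqrt\la\,F)$ is the Bessel capacity of $F$ when the wavelength is the unit of length. We put
\begin{equation}
K=\overline{\Om_0}\setminus\bigcup_{\ell=1}^k\Om_\ell,\qquad
E=\Ca_\la(\pa\Om_0)+\la^{\frac d2-1}\|V\|_\infty|\Om_0|.
\end{equation}
The quantity $E$ does not depend on the family $(\Om_\ell)_{\ell\ge1}$. If $\Om_0$ is Lipschitz, then $E=O(\la^{(d-1)/2})$ as $\la\to\infty$. Throughout the paper, $c$ and $C$ denote positive constants depending only on $d$.

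\begin{theorem}\label{MAIN}
Let $d\ge2$, $\la>0$ and $\la\ge2\|V\|_\infty$. For every family of pairwise disjoint open subsets $\Om_1,\dots,\Om_k$ of $\Om_0$,
\begin{equation}\label{lower}
\sum_{\ell=1}^k\on_\ell+c\,\Ca_\la(K)\le\un_0+CE.
\end{equation}
In the opposite direction,
\begin{equation}\label{upper}
\on_0\le\sum_{\ell=1}^k\un_\ell+C\,\Ca_\la(K)+CE.
\end{equation}
\end{theorem}

Since $\un_0\le n_0$, the inequality \eqref{AHH} is improved to
\begin{equation}\label{improved}
\sum_{\ell=1}^k\on_\ell\le n_0+\min_{\ell\ge0}\,(\on_\ell-n_\ell)-\big(c\,\Ca_\la(K)-CE\big)_+ .
\end{equation}
By \eqref{upper}, the new term has the right order for \emph{every} family such that $\Ca_\la(K)$ exceeds a large constant times $E$. There is also a version in which the gain is expressed by the counting functions.

\begin{corollary}\label{spectral}
Under the assumptions of Theorem \ref{MAIN},
\begin{equation}\label{spec}
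\sum_{\ell=1}^k\Big(\on_\ell+c\,\on_\ell^{\,1-\frac1d}\Big)\le\un_0+CE.
\end{equation}
\end{corollary}

Just as \eqref{AHH} contains Courant's theorem, \eqref{spec} contains Pleijel's.

\begin{corollary}\label{Pleijel}
Suppose that $|\pa\Om_0|=0$ and let $m\ge1$. As $\la\to\infty$, uniformly over all families with $\on_\ell\le m$ for $1\le\ell\le k$,
\[
\sum_{\ell=1}^k\on_\ell\le\Big(\frac1{1+c\,m^{-1/d}}+o(1)\Big)\,n_0 .
\]
\end{corollary}

\begin{proof}
We have $\on_\ell^{\,1-1/d}\ge m^{-1/d}\,\on_\ell$. By \eqref{capvol} below, $E=o(\la^{d/2})$, and this is $o(n_0)$ by Weyl's law.
\end{proof}

\begin{remark}
The nodal domains of an eigenfunction form a family with $m=1$. In that case Pleijel's argument \cite{Pl} gives a better constant than ours. For its improvements see \cite{Bo} and, in the plane, the recent preprint \cite{Hon}. The point of Corollary \ref{Pleijel} is that it holds for every $m$ with the optimal rate $m^{-1/d}$.
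\end{remark}

\begin{remark}
For sufficiently regular partitions the deficit is the Morse index of a two-sided Dirichlet-to-Neumann map \cite{CJM,BCHS}. Our Lemma \ref{index} is a dual form of this idea. Such identities do not by themselves estimate the deficit. For a fixed smooth partition whose billiards are almost everywhere non-periodic, its asymptotics follow from the two-term Weyl law \cite{Iv}; see also \cite{HI}. A proof of the billiard condition for smooth planar domains is announced in \cite{Ivc}. Capacity is classically used to control the shift of a fixed eigenvalue when a small set is removed \cite{RT,BC}. In Theorem \ref{MAIN} the set $K$ is arbitrary and may depend on $\la$, and nothing is assumed about billiards.
\end{remark}

\section{Converse results}\label{S3}

We turn to families for which \eqref{AHH} is an equality, or nearly so. The first statement follows at once from \eqref{lower} and \eqref{spec}.

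\begin{theorem}\label{conv}
Under the assumptions of Theorem \ref{MAIN}, if $\sum_{\ell\ge1}\on_\ell\ge\un_0$, then
\[
\Ca_\la(K)+\sum_{\ell=1}^k\on_\ell^{\,1-\frac1d}\le CE .
\]
\end{theorem}

Suppose now that, for some $A$ and all large $\la$,
\begin{equation}\label{hyp}
\Ca_\la(\pa\Om_0)\le A\,\la^{\frac{d-1}2}.
\end{equation}
Then, in the case of equality, only $O(n_0^{1-1/d})$ of the $\Om_\ell$ can have $\on_\ell\ge1$. Moreover those with $\on_\ell\le\delta n_0$ contribute only $O(\delta^{1/d}n_0)$ to the sum. For a family independent of $\la$ we have the following result, in which $\Per$ denotes the perimeter in the sense of De Giorgi, possibly infinite.

\begin{theorem}\label{perim}
Suppose that \eqref{hyp} holds and that the $\Om_\ell$ are fixed. Then
\[
\liminf_{\la\to\infty}\ \la^{-\frac{d-1}2}\Big(\un_0-\sum_{\ell=1}^k\on_\ell\Big)\ge c\sum_{\ell=1}^k\Per(\Om_\ell)-CA .
\]
In particular, if \eqref{AHH} is an equality for infinitely many eigenvalues, then the total perimeter of the $\Om_\ell$ is at most $CA$.
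\end{theorem}

\begin{remark}
One would like to remove the error term $E$. Section \ref{S6} shows that this is impossible in general, even for one fixed domain satisfying \eqref{hyp}. We do not know whether, for a fixed Lipschitz domain and a fixed partition of small total perimeter, equality can hold at infinitely many eigenvalues. We also make no claim about the best constants.
\end{remark}

\section{Basic tools}\label{S4}

Scalar products are antilinear in the first argument, and $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. For a compact selfadjoint $X$ and $r>0$, let $\cN_\pm(r;X)$ be the number of eigenvalues of $\pm X$ larger than $r$. By the min-max principle,
\begin{equation}\label{weyl}
\cN_\pm(r+r';X+X')\le\cN_\pm(r;X)+\cN_\pm(r';X').
\end{equation}

\subsection{Capacity}

The capacities $\Ca_\la$ and $\Ca_{\la'}$ are comparable if $\la\le\la'\le2\la$. Using a mollified indicator function in \eqref{cap} gives
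\begin{equation}\label{capvol}
\Ca_\la(F)\le C\la^{d/2}\,\big|\{x\,|\;\operatorname{dist}(x,F)<\la^{-1/2}\}\big|.
\end{equation}
We write $\Ca=\Ca_1$. Every compact set $F$ carries an equilibrium measure $\mu_F\ge0$, which satisfies (see \cite[Chapter 2]{FOT})
\begin{equation}\label{equil}
\mu_F(F)=\Ca(F),\qquad (1-\Delta)^{-1}\mu_F\le1\ \text{ in }\R^d.
\end{equation}

\subsection{Triangular matrices}

Let $\Gamma\ge0$ be a finite Hermitian matrix. Let $a$ be the lower triangular matrix with real diagonal such that $a+a^*=\Gamma$, and put
\begin{equation}\label{Xs}
X_s=\frac i2(a-a^*)+\frac s2\,\Gamma,\qquad b=1-(1+a)^{-1},\qquad\theta(x)=\frac{x^2}{1+x^2}.
\end{equation}
A bar over a matrix denotes entrywise conjugation.

\begin{lemma}\label{cauchy}
Let $s,s'$ be independent random variables with the Cauchy law $ds/(\pi(1+s^2))$. Then
\begin{gather}
\E\,\cN_\pm(r;X_s)=\frac1\pi\sum_j\arctan\frac{\Gamma_{jj}}{2r}\le\frac{\Tr\Gamma}{2\pi r},\label{tail}\\
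\E\Tr\theta(X_s)\,\theta(\overline{X_{s'}})=\sum_jb_{jj}^2+\frac12\re\sum_{j>l}b_{jl}^2.\label{corr}
\end{gather}
\end{lemma}

\begin{proof}
For $z>0$ and $\im s\ge0$ the Hermitian part of $1-izX_s$ is at least $1$. So its inverse is a bounded holomorphic function of $s$. Since $X_i=ia$, Poisson's formula gives
\begin{equation}\label{poisson}
\E(1-izX_s)^{-1}=(1+za)^{-1}.
\end{equation}
The trace of the right side is $\sum_j(1+z\Gamma_{jj}/2)^{-1}=\sum_j\E(1-izs\Gamma_{jj}/2)^{-1}$. By uniqueness of the Stieltjes transform, the mean eigenvalue distribution of $X_s$ is the sum of the laws of the variables $s\Gamma_{jj}/2$. This is \eqref{tail}.

The Hermitian part of \eqref{poisson} for $z=1$ gives $\E\,\theta(X_s)=\frac12(b+b^*)$. Hence the left side of \eqref{corr} is $\frac12\re\Tr(b\bar b+bb^T)$. It remains to note that $b$ is lower triangular with real diagonal.
\end{proof}

The identity \eqref{poisson} is the one behind Lloyd's model \cite{Ll}, and \eqref{tail} is a finite dimensional form of classical facts on dissipative Volterra operators \cite{GK}. The idea of averaging counting functions against the Cauchy law is taken from Pushnitski's representation of the spectral shift function \cite{Pu}.

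\subsection{A family of fundamental solutions}

Put $d'=d-1$ and $\kappa(\eta)=\sqrt{1-|\eta|^2}$ for $\eta\in\R^{d'}$, $|\eta|<1$. For $1\le\alpha\le d$ let $\xi^{(\alpha)}\in\R^{d'}$ be obtained from $\xi$ by deleting its $\alpha$-th coordinate. Choose nonnegative functions $\rho_\alpha\in C_0^\infty(\{|\eta|<1\})$, even in each variable, such that
\[
\sum_{\alpha=1}^d\rho_\alpha(\xi^{(\alpha)})=1\quad\text{for }|\xi|=1 .
\]
With $t=x_\alpha$ and $y=x^{(\alpha)}$, define
\begin{equation}
\gamma_\alpha(x)=(2\pi)^{-d'}\int e^{it\kappa(\eta)+iy\cdot\eta}\,\frac{\rho_\alpha(\eta)}{2\kappa(\eta)}\,d\eta .
\end{equation}
This is a positive definite solution of $(-\Delta-1)\gamma_\alpha=0$, and it is real for $t=0$. The number $\gamma_\alpha(0)$ is a fixed multiple of the integral of $\rho_\alpha$ over the sphere. We take for $\rho_1$ the square of a smooth radial function equal to $1$ on a ball of radius so close to $1$ that
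\begin{equation}\label{glancing}
\sum_{\alpha\ge2}\gamma_\alpha(0)\le\frac{\gamma_1(0)}{80d}.
\end{equation}
The $\rho_\alpha$ are now fixed and depend only on $d$.

For $\bs=(s_1,s_1',\dots,s_d,s_d')\in\R^{2d}$ set
\begin{equation}
A_\bs(x)=\sum_{\alpha=1}^d\Big(-\sgn(x_\alpha)\im\gamma_\alpha(x)+\frac{s_\alpha}2\gamma_\alpha(x)+\frac{s'_\alpha}2\overline{\gamma_\alpha(x)}\Big).
\end{equation}
This function is bounded and Lipschitz. Since $-\sin(\kappa|t|)/(2\kappa)$ is a fundamental solution of $-\pa_t^2-\kappa^2$, we have $(|\xi|^2-1)\hat A_\bs=\sum_\alpha\rho_\alpha(\xi^{(\alpha)})$. The function
\[
m_0(\xi)=\frac{1-\sum_\alpha\rho_\alpha(\xi^{(\alpha)})}{|\xi|^2-1}
\]
is smooth and bounded by $C(1+|\xi|^2)^{-1}$. Therefore $\hat G_\bs=\hat A_\bs+m_0$ defines a fundamental solution $G_\bs$ of $-\Delta-1$, with real Fourier transform.

For $F$ compact, let $\cH_F$ be the space of $g\in W^{-1,2}(\R^d)$ supported in $F$, with $\|g\|_{-1}^2=\langle g,(1-\Delta)^{-1}g\rangle$. We consider on $\cH_F$ the Hermitian form
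\begin{equation}
Q_\bs(g)=\langle g,G_\bs*g\rangle .
\end{equation}
Off the unit sphere, $\hat G_\bs-(1+|\xi|^2)^{-1}=2/(|\xi|^4-1)$. So $Q_\bs$ is a compact perturbation of $\|\cdot\|_{-1}^2$ on $\cH_F$. We denote by $\nu_\bs(F)$, respectively $\overline\nu_\bs(F)$, the largest dimension of a subspace of $\cH_F$ on which $Q_\bs$ is negative definite, respectively nonpositive. From now on the components of $\bs$ are independent Cauchy variables.

\subsection{Point sources}

Given finitely many points $x_j\in\R^d$ and weights $v_j>0$, put
\begin{equation}\label{matrix}
M=\sum_jv_j,\qquad\bA_\bs=\big(\sqrt{v_jv_l}\,A_\bs(x_j-x_l)\big)_{j,l}.
\end{equation}
For each $\alpha$, order the points by increasing $\alpha$-th coordinate. Let $X^\alpha_s$ be the matrix \eqref{Xs} associated, in this order, with $\Gamma^\alpha_{jl}=\sqrt{v_jv_l}\,\gamma_\alpha(x_j-x_l)$. Ties do not matter, because $\im\gamma_\alpha=0$ on $\{x_\alpha=0\}$, and
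\begin{equation}\label{split}
\bA_\bs=\sum_{\alpha=1}^d\Big(X^\alpha_{s_\alpha}+\overline{X^\alpha_{s'_\alpha}}\Big).
\end{equation}
By \eqref{weyl} and \eqref{tail},
\begin{equation}\label{weak}
\E\,\cN_\pm(r;\bA_\bs)\le CM/r\qquad(r>0).
\end{equation}
The heart of the paper is the reverse estimate, proved in Section \ref{S7}.

\begin{theorem}\label{points}
There is $\varepsilon>0$, depending only on $d\ge2$, with the following property. If the $x_j$ have distinct first coordinates and the total weight in every ball of radius $1$ is at most $\varepsilon$, then
\[
\E\,\cN_-(1;\bA_\bs)\ge cM .
\]
\end{theorem}

\subsection{Decoupling}

We shall use the theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD}, for a piece of a sphere and at the critical exponent
\begin{equation}
q=\frac{2(d+1)}{d-1}=2+\frac4{d'} .
\end{equation}

\begin{theorem}\label{dec}
Let $\BB$ be a closed ball in $\R^{d'}$ with center $0$ and radius less than $1$. Let $r\ge1$, and let $I_\nu$ be cubes of side $2/r$ centered at distinct points of $r^{-1}\mathbb Z^{d'}$. Suppose that $f_\nu\in L^q(\R^d)$ has Fourier transform supported in
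\[
\{(\tau,P)\,|\;P\in I_\nu\cap2\BB,\ |\tau-2\kappa(P/2)|\le2r^{-2}\}.
\]
Then, for every $\delta>0$, with a constant depending only on $d$, $\BB$ and $\delta$,
\[
\Big\|\sum_\nu f_\nu\Big\|_q\le C_\delta\,r^\delta\Big(\sum_\nu\|f_\nu\|_q^2\Big)^{1/2}.
\]
\end{theorem}

\section{Proof of the main theorems}\label{S5}

Let $\Om'=\bigcup_{\ell\ge1}\Om_\ell$. We denote by $N(\la,\Om)$ the number of eigenvalues less than $\la$ of the Dirichlet Laplacian in $\Om$, and put $\mathfrak q(u)=\int(|\nabla u|^2-|u|^2)$. Functions in $W_0^{1,2}(\Om)$ are extended by zero. If $u\in W^{1,2}(\R^d)$ has compact support, then $G_\bs*(-\Delta-1)u=u$, and so
\begin{equation}\label{Qq}
Q_\bs\big((-\Delta-1)u\big)=\mathfrak q(u).
\end{equation}

\subsection{The deficit as an index}

\begin{lemma}\label{index}
Suppose that $1$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Om'$. Then, for every $\bs$,
\[
\nu_\bs(K)-\overline\nu_\bs(\pa\Om_0)\le N(1,\Om_0)-N(1,\Om')\le\nu_\bs(K).
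\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the space of $u\in W_0^{1,2}(\Om_0)$ such that $(-\Delta-1)u=0$ in $\Om'$. By the assumption, $W^{1,2}_0(\Om_0)$ is the $\mathfrak q$-orthogonal direct sum of $W^{1,2}_0(\Om')$ and $\mathcal S$. So $\mathcal D=N(1,\Om_0)-N(1,\Om')$ is the negative index of $\mathfrak q$ on $\mathcal S$. Since $-\Delta-1$ maps $\mathcal S$ into $\cH_K$, \eqref{Qq} gives $\mathcal D\le\nu_\bs(K)$.

Let $Y=\cH_{\pa\Om_0}\subset\cH_K$, and let $Y^\perp$ be its $Q_\bs$-orthogonal in $\cH_K$. Take $g\in Y^\perp$, $u=G_\bs*g$, and $\chi\in C_0^\infty$ equal to $1$ near $\overline{\Om_0}$. Then $\chi u\in W^{1,2}(\R^d)$ is annihilated by $Y$. By the Hahn--Banach theorem it lies in the closure of $C_0^\infty(\R^d\setminus\pa\Om_0)$. Hence $\chi u=u_1+u_2$, with $u_1\in W^{1,2}_0(\Om_0)$ and $u_2\in W^{1,2}_0(\R^d\setminus\overline{\Om_0})$. We have $u_1\in\mathcal S$ and $\langle g,u_2\rangle=0$, so that
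\[
Q_\bs(g)=\langle(-\Delta-1)u,u_1\rangle=\mathfrak q(u_1).
\]
Thus the negative index of $Q_\bs$ on $Y^\perp$ is at most $\mathcal D$.

Finally write $Y=Y_0\oplus Y_1$, where $Y_0$ is the finite dimensional kernel of $Q_\bs|_Y$. The form is invertible on $Y_1$, so $\cH_K=Y_1\oplus Y_1^\perp$. Moreover $Y^\perp$ has codimension at most $\dim Y_0$ in $Y_1^\perp$. Therefore
\[
\nu_\bs(K)\le\nu_\bs(\pa\Om_0)+\dim Y_0+\mathcal D=\overline\nu_\bs(\pa\Om_0)+\mathcal D.\qedhere
\]
\end{proof}

\subsection{The upper bound for the index}

We include an extra term, which will take care of the potential.

\begin{proposition}\label{up}
Let $F$ be compact, $\Om$ bounded and open, and $0\le w\le1$. Let $J_\bs$ be the largest dimension of a space of pairs $(\mu,h)\in\cH_F\times L^2(\Om)$ on which
\begin{equation}\label{pairs}
Q_\bs(\mu+\sqrt w\,h)+\|h\|_2^2\le0 .
\end{equation}
Then $\E J_\bs\le C(\Ca(F)+w|\Om|)$. In particular $\E\,\overline\nu_\bs(F)\le C\Ca(F)$.
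\end{proposition}

\begin{proof}
Let $f\not\equiv0$ be admissible for $F$. For $j\in\mathbb Z^d$ put $e_j(x)=(1+|x-j|)^{-d-1}$ and
\[
v_j=\int\big(f^2+|\nabla f|^2+w1_\Om\big)\,e_j\,dx .
\]
Then $M=\sum_jv_j\le C(\|f\|_{W^{1,2}}^2+w|\Om|)$.

Choose $\varphi$ such that $\hat\varphi\in C_0^\infty(\{|\xi|<3\})$ equals $1$ for $|\xi|\le2$. For $g=\mu+\sqrt w\,h$ set $z_j=v_j^{-1/2}(\varphi*g)(j)$. Write $\mu=\mu_0+\operatorname{div}\vec\mu$ with $\|\mu_0\|_2^2+\|\vec\mu\|_2^2=\|\mu\|_{-1}^2$. Since $\mu=f\mu$, the Cauchy--Schwarz inequality gives
\[
|z_j|^2\le C\int\big(|\mu_0|^2+|\vec\mu|^2+|h|^2\big)\,e_j\,dx .
\]
Hence, for some $C_1=C_1(d)$,
\begin{equation}\label{sample}
\|z\|_{\ell^2}^2\le C_1\big(\|g\|_{-1}^2+\|h\|_2^2\big).
\end{equation}
By Poisson's summation formula, the finite measure $\sum_j\sqrt{v_j}\,z_j\delta_j$ has the same Fourier transform as $g$ for $|\xi|\le2$.

Let $\psi\in C_0^\infty(\{|\xi|<2\})$, with $0\le\psi\le1$ and $\psi=1$ for $|\xi|\le3/2$. The symbol $\hat G_\bs-(1+|\xi|^2)^{-1}$ is positive for $|\xi|>1$, so multiplying it by $\psi$ decreases the associated form. We have
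\[
\psi\,\big(\hat G_\bs-(1+|\xi|^2)^{-1}\big)=\hat A_\bs-m_1,
\]
where $m_1=(1-\psi)\hat A_\bs-\psi m_0+\psi(1+|\xi|^2)^{-1}$ is an integrable function independent of $\bs$. As this symbol is supported in $\{|\xi|<2\}$, we may replace $g$ by the measure above. We obtain
\begin{equation}\label{low}
Q_\bs(g)\ge\|g\|_{-1}^2+\langle z,(\bA_\bs-\mathbf B)z\rangle .
\end{equation}
Here $\bA_\bs$ is the Hilbert--Schmidt matrix \eqref{matrix} for the points of $\mathbb Z^d$, and $\mathbf B$ is formed in the same way from the inverse Fourier transform of $m_1$. The trace norm of $\mathbf B$ is at most $CM$.

On a space where \eqref{pairs} holds, \eqref{low} shows that $(\mu,h)\mapsto z$ is injective. With \eqref{sample} it also gives $\langle z,(\bA_\bs-\mathbf B)z\rangle\le-\|z\|^2/C_1$. So
\[
J_\bs\le\cN_-\big(\tfrac1{4C_1};\bA_\bs\big)+\cN_+\big(\tfrac1{4C_1};\mathbf B\big).
\]
The bound \eqref{weak} extends to $\bA_\bs$ by monotone convergence of finite sections. Thus $\E J_\bs\le CM$, and we take the infimum over $f$.
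\end{proof}

\subsection{The lower bound for the index}

\begin{proposition}\label{down}
For every compact set $F$ we have $\E\,\nu_\bs(F)\ge c\Ca(F)$.
\end{proposition}

\begin{proof}
Assume $\Ca(F)>0$, and let $\mu=\varepsilon_1\mu_F$ with $\varepsilon_1=\varepsilon_1(d)$ small. The kernel of $(1-\Delta)^{-1}$ is positive and radially decreasing. So \eqref{equil} implies that every ball of radius $2$ has $\mu$-measure at most the number $\varepsilon$ of Theorem \ref{points}. By Schur's test, \eqref{equil} also gives $\|h\mu\|_{-1}^2\le\varepsilon_1\|h\|_{L^2(\mu)}^2$. Using the bound on $m_0$, we get for small $\varepsilon_1$
\begin{equation}\label{hmu}
Q_\bs(h\mu)\le\iint A_\bs(x-x')\,\overline{h(x)}\,h(x')\,d\mu(x)\,d\mu(x')+\tfrac12\|h\|^2_{L^2(\mu)}.
\end{equation}

Divide $F$, up to a $\mu$-null set, into finitely many Borel sets $F_j$ of diameter at most $\delta<1/2$, with $v_j=\mu(F_j)>0$. Choose points $x_j$ within distance $\delta$ of $F_j$ and with distinct first coordinates. Let $\bA^\delta_\bs$ be the corresponding matrix. Theorem \ref{points} gives
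\begin{equation}\label{delta}
\E\,\cN_-(1;\bA_\bs^\delta)\ge cM,\qquad M=\varepsilon_1\Ca(F).
\end{equation}
For $h=\sum_jz_jv_j^{-1/2}1_{F_j}$, the double integral in \eqref{hmu} differs from $\langle z,\bA^\delta_\bs z\rangle$ by at most $C\delta(1+|\bs|)M\|z\|^2$, because $A_\bs$ is Lipschitz. Hence, for every $\bs$,
\[
\limsup_{\delta\to0}\cN_-(1;\bA^\delta_\bs)\le\nu_\bs(F).
\]

To pass to the limit in \eqref{delta} we need an integrable majorant. The part of $\bA^\delta_\bs$ independent of $\bs$ has Hilbert--Schmidt norm at most $CM$. Taylor's formula for the entire functions $\gamma_\alpha$ shows that, for $L\ge1$, each $\Gamma^\alpha$ is within $C_Fe^{-L}$ in norm of a matrix of rank at most $CL^d$. Here $C_F$ depends on $F$ but not on $\delta$. Consequently $\cN_-(1;\bA^\delta_\bs)\le C_F'\log^d(2+|\bs|)$, which is integrable. Fatou's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}

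Take expectations in Lemma \ref{index}, use Propositions \ref{up} and \ref{down}, and rescale. If $\Lambda>0$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Om'$, we get
\begin{equation}\label{free}
c\Ca_\Lambda(K)-C\Ca_\Lambda(\pa\Om_0)\le N(\Lambda,\Om_0)-N(\Lambda,\Om')\le C\Ca_\Lambda(K).
\end{equation}
Next we claim that, for every bounded open $\Om$ and $0<w\le\Lambda$,
\begin{equation}\label{window}
N(\Lambda,\Om)-N(\Lambda-w,\Om)\le C\Ca_\Lambda(\pa\Om)+Cw\Lambda^{\frac d2-1}|\Om| .
\end{equation}
By scaling we may take $\Lambda=1$. Let $u$ be a combination of Dirichlet eigenfunctions of $-\Delta$ in $\Om$ with eigenvalues in $[1-w,1)$. Define $h\in L^2(\Om)$ by $\sqrt w\,h=(-\Delta-1)u$ in $\Om$. In $\R^d$ we then have $(-\Delta-1)u=\mu+\sqrt w\,h$ with $\mu\in\cH_{\pa\Om}$. Since $x\le-x^2/w$ on $[-w,0]$, we have $\mathfrak q(u)\le-\|h\|_2^2$. By \eqref{Qq}, the pair $(\mu,h)$ satisfies \eqref{pairs} for every $\bs$. The map $u\mapsto(\mu,h)$ is injective, so Proposition \ref{up} gives \eqref{window}.

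Now put $\la_-=\la-\|V\|_\infty$. Choose $\Lambda\in(\la+\|V\|_\infty,2\la)$ for which \eqref{free} holds. By the min-max principle,
\[
N(\la_-,\Om_0)\le\un_0\le\on_0\le N(\Lambda,\Om_0),\qquad
N(\la_-,\Om')\le\sum_{\ell\ge1}\un_\ell\le\sum_{\ell\ge1}\on_\ell\le N(\Lambda,\Om').
\]
The left inequality in \eqref{free}, combined with \eqref{window} for $\Om_0$ and $w=\Lambda-\la_-$, gives \eqref{lower} in the limit $\Lambda\to\la+\|V\|_\infty$. In the same way, the right inequality and \eqref{window} for $\Om'$ give \eqref{upper}, since $\pa\Om'\subset K$.\qed

\subsection{Proof of Corollary \ref{spectral} and Theorem \ref{perim}}

Let $f$ be admissible for $K$, and put
\[
g_\ell=1_{\Om_\ell}\min(2-2f,1),\qquad e_\ell=\la^{\frac d2-1}\int_{\Om_\ell}\big(|\nabla f|^2+\la f^2\big).
\]
Since $\pa\Om_\ell\subset K$, the function $g_\ell$ is Lipschitz with compact support. It equals $1$ on $\Om_\ell\cap\{f\le1/2\}$, and $|\nabla g_\ell|\le4f|\nabla f|1_{\Om_\ell}$. Therefore
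\begin{equation}\label{gl}
\int|\nabla g_\ell|\le2\la^{-\frac{d-1}2}e_\ell,\qquad|\Om_\ell\cap\{f>1/2\}|\le4\la^{-\frac d2}e_\ell .
\end{equation}
The Sobolev inequality $\|g\|_{d/(d-1)}\le C\|\nabla g\|_1$ gives $\la^{d/2}|\Om_\ell|\le C(e_\ell+e_\ell^{d/(d-1)})$. On the other hand $\on_\ell\le C\la^{d/2}|\Om_\ell|$, by the Li--Yau inequality \cite{LY} and $\la\ge2\|V\|_\infty$. If $\on_\ell\ge1$, it follows first that $e_\ell\ge c$, and then that $\on_\ell^{\,1-1/d}\le Ce_\ell$. Summing and taking the infimum over $f$, we find
\begin{equation}\label{iso}
\sum_{\ell=1}^k\on_\ell^{\,1-\frac1d}\le C\Ca_\la(K).
\end{equation}
With \eqref{lower}, this proves Corollary \ref{spectral}.

For a fixed family, take a sequence $\la\to\infty$ along which $\la^{-(d-1)/2}\Ca_\la(K)$ has a finite limit, and nearly optimal functions $f$. By \eqref{gl}, $g_\ell\to1_{\Om_\ell}$ in $L^1$. The lower semicontinuity of the total variation yields
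\[
\sum_{\ell=1}^k\Per(\Om_\ell)\le2\liminf_{\la\to\infty}\la^{-\frac{d-1}2}\Ca_\la(K),
\]
which is trivially true if no such sequence exists. Theorem \ref{perim} now follows from \eqref{lower} and \eqref{hyp}.\qed

\section{Illustrative examples}\label{S6}

In this section $V=0$.

\subsection{Examples with cubes}

Divide $\Om_0=(0,L)^d$ into $k=L^d$ unit cubes, and let $\la\ge d\pi^2$. All the $\on_\ell$, $\ell\ge1$, have the same value $m$, comparable to $\la^{d/2}$. By \eqref{capvol} and \eqref{upper}, the deficit is at most $Ckm^{1-1/d}$, while $E\le CL^{-1}km^{1-1/d}$. Letting $L\to\infty$, we see that the exponent $1-1/d$ in \eqref{spec} is optimal. After rescaling $\Om_0$ to a fixed cube, so is the rate $m^{-1/d}$ in Corollary \ref{Pleijel}.

Next divide $\Om_0=(0,k)\times(0,1)^{d-1}$ into $k$ unit cubes, and take $\la=d\pi^2$. Then $n_0=\on_0=k$ and $\on_\ell=1$, so \eqref{AHH} is an equality. Here $E\le Ck$, and $\Ca_\la(K)\ge ck$ by \eqref{iso}. Hence $E$ cannot be replaced in \eqref{lower} or \eqref{spec} by a quantity of smaller order.

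For $d=1$ the same example has $\Ca_\la(\pa\Om_0)=O(1)$, while $\Ca_\la(K)\ge ck$. So \eqref{lower} is false in dimension one.

\subsection{About Theorem \ref{conv}}

The bound $O(\la^{(d-1)/2})$ for the number of sets in the case of equality is sharp, even for a fixed domain.

\begin{proposition}\label{rooms}
Let $\epsilon(\la)\to0$ as $\la\to\infty$. There are a bounded connected open set $\Om_0$ satisfying \eqref{hyp} and a sequence $\Lambda_j\to\infty$ with the following property. At $\la=\Lambda_j$ there is a family of at least $\epsilon(\la)\la^{(d-1)/2}$ disjoint open subsets such that all $\on_\ell\ge1$ and $\sum_{\ell\ge1}\on_\ell=\un_0=\on_0$.
\end{proposition}

\begin{proof}
Let $U_0=(0,1)^d$. On one face of $U_0$ choose disjoint closed $(d-1)$-cubes $\Sigma_j$, $j\ge1$, converging to a point. Suppose that $U_{j-1}$ has been constructed. Tile $\Sigma_j$ by $k_j$ cubes of side $a_j\le a_{j-1}/2$, where $a_0=1$. On each of them erect, outside $U_0$, an open cubical room of side $a_j$. Choose $\Lambda_j$ between $d\pi^2a_j^{-2}$ and $(d+1)\pi^2a_j^{-2}$, not an eigenvalue of $U_{j-1}$ or of these rooms. If $a_j$ is small enough, then $k_j\ge\epsilon(\Lambda_j)\Lambda_j^{(d-1)/2}$. We obtain $U_j$ by joining each new room to $U_{j-1}$ through a small circular door in its floor. Put $\Om_0=\bigcup_jU_j$.

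At $\la=\Lambda_j$ we use the family formed by $U_{j-1}$ and the $k_j$ new rooms. Let $W_j$ be obtained from $\Om_0$ by closing the doors of all generations $\ge j$. The rooms of generations $>j$ have no eigenvalue below $4d\pi^2a_j^{-2}$. So $\sum_\ell\on_\ell=N(\Lambda_j,W_j)\le\un_0$. Moreover $W_j$ has no eigenvalue in $[\Lambda_j,\Lambda_j+\eta_j]$, for some $\eta_j>0$ known before the doors of generation $j$ are chosen.

Let $u$ be a combination of eigenfunctions of $\Om_0$ with eigenvalues at most $\Lambda_j$. The heat kernel bound gives $\|u\|_\infty\le C\Lambda_j^{d/4}\|u\|_2$. Let $f$ be admissible for the closure of the union of the closed doors. Then $(1-f)u\in W^{1,2}_0(W_j)$. If $\|f\|_{W^{1,2}}$ is below a threshold depending only on $\Lambda_j$ and $\eta_j$, and $u\ne0$, this function is nonzero and has Rayleigh quotient at most $\Lambda_j+\eta_j$. In that case $\on_0\le N(\Lambda_j,W_j)$. Since points have zero capacity and capacity is countably subadditive, we can choose the doors successively so small that this holds for every $j$.

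Finally, the rooms with $a_j\le\la^{-1/2}$ lie within distance $\la^{-1/2}$ of $\pa U_0$. For the others we use $\sum_jk_ja_j^{d-1}\le1$. Then \eqref{capvol} gives \eqref{hyp}.
\end{proof}

\section{The lower bound in the case of point sources}\label{S7}

\subsection{Preliminary discussion}

By \eqref{tail}, each term of \eqref{split} has on average the required number of negative eigenvalues. The terms with $\alpha\ge2$ are small by \eqref{glancing}. The danger is that the two terms with $\alpha=1$, which describe waves travelling in opposite directions, cancel each other. This does happen in dimension one, for points spaced by half a wavelength. A similar distinction between $d=1$ and $d\ge2$ occurs in the Lieb--Thirring inequality at positive density \cite{FLLS}. By \eqref{corr}, the possible cancellation is measured by a single oscillatory sum.

We write $x_j=(t_j,y_j)$ with $t_1<t_2<\cdots$. From now on $\gamma=\gamma_1$ and $\Gamma=\Gamma^1$, and $a,b$ are the associated matrices \eqref{Xs}.

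\begin{proposition}\label{key}
There is $\sigma=\sigma(d)>0$ such that, if the total weight in every unit ball is at most $\varepsilon\le1$, then
\[
\Big|\sum_{j>l}b_{jl}^2\Big|\le C\varepsilon^\sigma M .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{points}]
Write $\bA_\bs=X+Y+X'$, where $X=X^1_{s_1}$ and $Y=\overline{X^1_{s_1'}}$. Let $\Pi$ and $\Pi'$ be the spectral projections $1_{\{X<-4\}}$ and $1_{\{Y>1\}}$. Consider the vectors in the range of $\Pi$ which lie in the spectral subspaces
\[
\{20\,\Pi\Pi'\Pi\le1\},\qquad\{Y\le20\},\qquad\{X'\le1\}.
\]
For a unit vector $z$ of this kind, $\langle z,Yz\rangle\le1+20\langle z,\Pi'z\rangle\le2$, and hence $\langle z,\bA_\bs z\rangle<-1$. Counting dimensions,
\begin{equation}\label{count}
\cN_-(1;\bA_\bs)\ge\cN_-(4;X)-\cN_+(20;Y)-\cN_+(1;X')-20\Tr\Pi\Pi' .
\end{equation}

Put $\mathsf m=\gamma(0)M/(2\pi)$. For small $\varepsilon$, \eqref{tail} gives $\E\,\cN_-(4;X)\ge\mathsf m/5$ and $\E\,\cN_+(20;Y)\le\mathsf m/20$. By \eqref{weyl}, \eqref{tail} and \eqref{glancing},
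\[
\E\,\cN_+(1;X')\le4d\sum_{\alpha\ge2}\frac{\gamma_\alpha(0)M}{2\pi}\le\frac{\mathsf m}{20}.
\]
Finally $\Pi\le2\theta(X)$, $\Pi'\le2\theta(Y)$ and $0\le b_{jj}\le Cv_j$. So \eqref{corr} and Proposition \ref{key} give $\E\Tr\Pi\Pi'\le C(\varepsilon+\varepsilon^\sigma)M$. For small $\varepsilon$ this is at most $\mathsf m/400$, and the expectation of \eqref{count} is at least $\mathsf m/20$.
\end{proof}

\subsection{An evolution for two particles}

Define $\phi$ on $\R^{d'}$ by $\hat\phi=(\rho_1/2\kappa)^{1/2}$. It is a real Schwartz function, and $\hat\phi$ is supported in a closed ball $\BB$ with center $0$ and radius less than $1$. We modify $\kappa$ outside a neighborhood of $\BB$ so that it belongs to $C_0^\infty(\R^{d'})$. Put $\phi_y=\phi(\cdot-y)$ and $S(t)=e^{it\kappa(D)}$. Then
\[
\Gamma_{jl}=\langle\psi_j,\psi_l\rangle,\qquad\text{where }\psi_j=\sqrt{v_j}\,S(-t_j)\phi_{y_j}.
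\]
Set
\[
\tilde\psi_j=\frac{\psi_j}{1+\Gamma_{jj}/2},\qquad T_j=1-\tilde\psi_j\langle\psi_j,\cdot\,\rangle .
\]
Inverting the triangular matrix $1+a$ by forward substitution gives
\begin{equation}\label{bjl}
b_{jl}=\langle\tilde\psi_j,T_{j-1}\cdots T_{l+1}\tilde\psi_l\rangle\qquad(j>l).
\end{equation}
We also have
\begin{equation}\label{contr}
T_jT_j^*+\tilde\psi_j\langle\tilde\psi_j,\cdot\,\rangle\le1 .
\end{equation}
Indeed, the left side is the identity on $\psi_j^\perp$, and on $\psi_j$ it is multiplication by $(1+\Gamma_{jj}^2/4)/(1+\Gamma_{jj}/2)^2$.

For $Z\in L^2(\R^{d'}\times\R^{d'})$, let $\|Z\|_\op$ be the norm of the integral operator with kernel $Z$. It is the supremum of $|\langle\psi\otimes\psi',Z\rangle|$ over unit vectors. Define $Z_0=0$ and
\[
Z_j=(T_j\otimes T_j)Z_{j-1}+\tilde\psi_j\otimes\tilde\psi_j .
\]
Thus $Z_j=\sum_{l\le j}w_l\otimes w_l$ with $w_l=T_j\cdots T_{l+1}\tilde\psi_l$. By \eqref{contr} and induction on $j$, we have $\sum_{l\le j}w_l\langle w_l,\cdot\,\rangle\le1$. The Cauchy--Schwarz inequality then gives $\|Z_j\|_\op\le1$.

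Let $u(t)=(S(t)\otimes S(t))Z_j$, where $j$ is the number of the $t_l$ not exceeding $t$. This function has the following properties.
\begin{itemize}
\item[(i)] $u(t)=0$ for $t<t_1$, $\hat u(t)$ is supported in $\BB\times\BB$, and $\|u(t)\|_\op\le1$.
\item[(ii)] Between the times $t_j$ it evolves by $S(t)\otimes S(t)$. Its jump at $t_j$ is
\[
F_j=v_j\big(\phi_{y_j}\otimes\chi_j+\chi_j'\otimes\phi_{y_j}\big),\qquad\|\chi_j\|_2+\|\chi_j'\|_2\le C .
\]
\end{itemize}
For (ii) we used $T_j\otimes T_j-1=(T_j-1)\otimes T_j+1\otimes(T_j-1)$ and $\|Z_{j-1}\|_\op\le1$. It is essential that each term of $F_j$ is localized in one of the two variables. Finally put
\begin{equation}
h(t,y)=\langle\phi_y\otimes\phi_y,u(t)\rangle .
\end{equation}
By \eqref{bjl}, $\sum_{l<j}b_{jl}^2=\langle\tilde\psi_j\otimes\tilde\psi_j,Z_{j-1}\rangle$, so that
\begin{equation}\label{bh}
\Big|\sum_{j>l}b_{jl}^2\Big|\le\sum_jv_j\,|h(t_j-0,y_j)| .
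\end{equation}

\subsection{A space-time estimate}

\begin{proposition}\label{Lq}
With $q=2+4/d'$, we have $\displaystyle\int_{\R^d}|h|^q\,dt\,dy\le CM$.
\end{proposition}

The point is that the bound is linear in $M$. The first step of the proof is an interaction Morawetz argument, in the spirit of \cite{CKSTT}. It suffices when $d\ge4$, and decoupling supplies the additional gain needed for $d=2,3$.

\begin{proof}
We begin with two consequences of (i) and (ii). The trace norm of $F_j$ is at most $Cv_j$. Since the squared Hilbert--Schmidt norm is bounded by the product of the operator and trace norms,
\begin{equation}\label{HS}
\|u(t)\|_2^2\le CM,\qquad\|Z_j-Z_l\|_2^2\le C(v_{l+1}+\dots+v_j)\quad(l<j).
\end{equation}
Also, $u(t)$ is reproduced in each variable by convolution with the $L^2$ function whose Fourier transform is $1_\BB$. Hence
\begin{equation}\label{rows}
\sup_y\|u(t;y,\cdot)\|_2+\sup_{y'}\|u(t;\cdot,y')\|_2\le C .
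\end{equation}

Let $\eta,\eta'$ be dual to $y,y'$, and put
\[
P=\eta+\eta',\qquad p=\eta-\eta',\qquad\omega(P,p)=\kappa(\eta)+\kappa(\eta').
\]
On the convex set $\BB\times\BB$ the function $\omega$ is even and uniformly concave in $p$. So $|\nabla_p\omega|$ is comparable to $|p|$, and $|\omega-2\kappa(P/2)|\le C|p|^2$. Let $e$ run over the $2d'$ signed coordinate vectors. Choose real functions $\beta_e\in C_0^\infty(\{w\,|\;w\cdot e>0\})$ such that
\[
\sum_e\ \sum_{R=1,2,4,\dots}\beta_e(R\,\nabla_p\omega)=1\quad\text{on }\BB\times\BB,\ p\ne0 .
\]
Fix $e$ and $R$, and set
\[
\beta=\hat\phi(\eta)\hat\phi(\eta')\,\beta_e(R\,\nabla_p\omega),\qquad h_R(t,y)=\big(\beta(D)u(t)\big)(y,y).
\]
Then $h$ is the sum of these functions over $e$ and $R$. As a function of $(P,Rp)$, the symbol $\beta$ is supported in a fixed ball and has derivatives bounded uniformly in $R$, because $\nabla_p\omega(P,0)=0$. It is enough to prove
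\begin{equation}\label{goal}
\|h_R\|_q^q\le CR^{\frac12-d'}M,
\end{equation}
since $d'\ge1$ makes the sum of the norms converge.

\medskip\noindent\textbf{Step 1.} \emph{We have $\|h_R\|_{L^2(\R^d)}^2\le CR^{2-d'}M$.}

Write $p=p_1e+p_\perp$. By Plancherel's theorem in $y$ and the Cauchy--Schwarz inequality in $p_\perp$,
\[
\|h_R(t)\|_2^2\le CR^{1-d'}I(t),\qquad I(t)=\int\Big|\int\beta\,\hat u(t)\,dp_1\Big|^2dP\,dp_\perp .
\]
Omitting $P$ and $p_\perp$ from the notation, define
\[
\mathcal M(u,u')=\int dP\,dp_\perp\ \mathrm{p.v.}\!\iint\frac{\beta(p_1)\beta(p_1')}{i\big(\omega(p_1)-\omega(p_1')\big)}\,\hat u(p_1)\,\overline{\hat u'(p_1')}\,dp_1\,dp_1' .
\]
We can write
\[
\frac{\beta(p_1)\beta(p_1')}{\omega(p_1)-\omega(p_1')}=\frac{R\,m_2}{p_1-p_1'},\qquad
m_2=\frac{\beta(p_1)\beta(p_1')}{\int_0^1R\,\pa_{p_1}\omega\big(p_1'+\varsigma(p_1-p_1')\big)\,d\varsigma}.
\]
On the support of the numerator of $m_2$, we have $R\,\pa_{p_1}\omega\ge c$ at $p_1$ and at $p_1'$. By concavity this also holds in between. Thus $m_2$ is a smooth function of $(P,Rp_\perp,Rp_1,Rp_1')$, with support and derivatives bounded uniformly in $R$. It is therefore a superposition of exponentials with total mass at most $C$.

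The exponentials act on $u$ and $u'$ as translations of $\R^{2d'}$. The kernel $\mathrm{p.v.}\,(p_1-p_1')^{-1}$ acts as multiplication by a constant times $\sgn((y-y')\cdot e)$. Hence
\[
|\mathcal M(u,u')|\le CR\sup_{z,z'}\iint|u(y,y')|\,|u'(y+z,y'+z')|\,dy\,dy' .
\]
By \eqref{HS}, $|\mathcal M(u(t),u(t))|\le CRM$. The jump of this quantity at $t_j$ is
\[
\mathcal M(F_j,u(t_j))+\mathcal M(u(t_j-0),F_j),
\]
which is at most $CRv_j$ in modulus by (ii), \eqref{rows} and $\phi\in L^1$. Between the jumps $\pa_t\hat u=i\omega\hat u$, so the derivative of $\mathcal M(u(t),u(t))$ is exactly $I(t)$. Integration gives $\int I\,dt\le CRM$, as required.

\medskip\noindent\textbf{Step 2.} \emph{Let $\hat h_R(\tau,P)$ be the Fourier transform in $(t,y)$. For $\Theta\ge R^{-2}$,}
\begin{equation}\label{mod}
\iint_{|\tau-2\kappa(P/2)|\ge\Theta}|\hat h_R|^2\,d\tau\,dP\le CR^{-d'}\Theta^{-1}M .
\end{equation}

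Choose $C_2$ such that $|\omega-2\kappa(P/2)|\le\frac12C_2R^{-2}$ on the support of $\beta$. If $\Theta\le C_2R^{-2}$, use Step 1. Otherwise consider the step function $Z(t)=(S(-t)\otimes S(-t))u(t)$, whose values are the $Z_j$. By \eqref{HS},
\[
\int\|Z(t+\varsigma)-Z(t)\|_2^2\,dt\le C\varsigma M\qquad(\varsigma>0).
\]
The Fourier transform $\hat Z(\tau,P,p)$ in all variables is a function on $\{\tau\ne0\}$. Plancherel's theorem and averaging over $0<\varsigma<1/\Theta$ give
\[
\int_{|\tau|\ge\Theta/2}|\hat Z|^2\,d\tau\,dP\,dp\le CM/\Theta .
\]
In the region of \eqref{mod}, $\hat h_R(\tau,P)$ is a constant times $\int\beta\,\hat Z(\tau-\omega,P,p)\,dp$, and $|\tau-\omega|\ge\Theta/2$ on the support of $\beta$. The Cauchy--Schwarz inequality in $p$, over a set of measure $CR^{-d'}$, proves \eqref{mod}.

\medskip\noindent\textbf{Step 3.} \emph{Let $1\le r\le R$, and let $\vartheta(P)=\vartheta_0(r(P-P_0))$, where $\vartheta_0\in C_0^\infty$ is fixed. Then $\|\vartheta(D_y)h_R\|_\infty\le Cr^{-d'}$.}

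The function $\vartheta(D_y)h_R(t)$ is the restriction to the diagonal of $w=(\vartheta\beta)(D)u(t)$. The symbol $\vartheta\beta$ has an inverse Fourier transform of $L^1$ norm at most $C$, and translations of $\R^{2d'}$ preserve $\|\cdot\|_\op$. So $\|w\|_\op\le C$. Moreover $\hat w$ is supported in $\BB'\times\BB'$, where $\BB'$ is a ball with center $P_0/2$ and radius $C/r$. Reproducing $w$ in both variables as in \eqref{rows}, we get $|w(y,y)|\le C|\BB'|\,\|w\|_\op\le Cr^{-d'}$.

\medskip\noindent\textbf{Step 4.} \emph{Proof of \eqref{goal}.}

Let $\zeta\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put $\tau'=\tau-2\kappa(P/2)$. We split $h_R$ with the Fourier multipliers
\[
\zeta(R^2\tau'),\qquad\zeta(r^2\tau')-\zeta(4r^2\tau')\quad(r=1,2,4,\dots,R/2),\qquad1-\zeta(\tau'),
\]
whose sum is $1$. Call the pieces $h_{R,R}$, $h_{R,r}$ and $h_{R,0}$ respectively. By Steps 1 and 2,
\begin{equation}\label{L2}
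\|h_{R,r}\|_2^2\le Cr^2R^{-d'}M\quad(1\le r\le R),\qquad\|h_{R,0}\|_2^2\le CR^{-d'}M .
\end{equation}

Fix $r\ge1$. Take a smooth partition of unity $\vartheta_\nu(P)=\vartheta_0(rP-\nu)$, $\nu\in\mathbb Z^{d'}$, subordinate to the cubes of Theorem \ref{dec}. Put $f_\nu=\vartheta_\nu(D_y)h_{R,r}$. At most $Cr^{d'}$ of these functions are nonzero. Over a cube of side $C/r$, the function $2\kappa(P/2)$ is affine up to $O(r^{-2})$. So the multiplier defining $h_{R,r}$, smoothly cut off to such a cube, becomes a normalized bump function after an affine change of variables. It is then bounded on $L^\infty$, uniformly in $r$ and $\nu$. By Step 3,
\[
\|f_\nu\|_\infty\le Cr^{-d'}.
\]
The same argument with $r=1$ gives $\|h_{R,0}\|_\infty\le C$, and hence $\|h_{R,0}\|_q^q\le CR^{-d'}M$.

We now apply Theorem \ref{dec} with $q\delta=1/2$, and H\"older's inequality in $\nu$. Since $d'(q/2-1)=2$ and $d'(q-2)=4$,
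\[
\|h_{R,r}\|_q^q\le Cr^{\frac12+2}\sum_\nu\|f_\nu\|_q^q
\le Cr^{\frac12+2-4}\sum_\nu\|f_\nu\|_2^2
\le Cr^{\frac12}R^{-d'}M,
\]
where the last inequality is \eqref{L2}. Summing the norms over dyadic $r\le R$ gives \eqref{goal}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

It remains to pass from the $L^q$ norm to the point values in \eqref{bh}. Let $0<\varrho\le1$, and put $B_j=(t_j-\varrho,t_j)\times\{|y-y_j|<\varrho\}$. For $(t,y)\in B_j$, property (ii) gives
\begin{multline*}
h(t_j-0,y_j)=\big\langle S(t-t_j)\phi_{y_j}\otimes S(t-t_j)\phi_{y_j},\,u(t)\big\rangle\\
+\sum_{t<t_l<t_j}\big\langle S(t_l-t_j)\phi_{y_j}\otimes S(t_l-t_j)\phi_{y_j},\,F_l\big\rangle .
\end{multline*}
The first term differs from $h(t,y)$ by at most $C\varrho$, because $\|u(t)\|_\op\le1$ and $\|S(t-t_j)\phi_{y_j}-\phi_y\|_2\le C\varrho$. The sum is bounded by
\[
C\sum_{|t_l-t_j|\le1}v_l\,|\gamma(x_j-x_l)|\le C\varepsilon,
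\]
since $\gamma(t,y)$ decays rapidly in $y$, uniformly for $|t|\le1$.

Put $W=\sum_jv_j|B_j|^{-1}1_{B_j}$. Then $\|W\|_1=M$ and $\|W\|_\infty\le C\varepsilon\varrho^{-d}$. Averaging over $B_j$ and using H\"older's inequality and Proposition \ref{Lq}, we obtain
\[
\sum_jv_j|h(t_j-0,y_j)|\le C(\varrho+\varepsilon)M+\int W|h|
\le C\big(\varrho+\varepsilon+(\varepsilon\varrho^{-d})^{1/q}\big)M .
\]
The choice $\varrho=\varepsilon^{1/(2d)}$, together with \eqref{bh}, proves the proposition.\qed

\footnotesize
\begin{thebibliography}{99}

\bibitem{AHH} A.~Ancona, B.~Helffer, T.~Hoffmann-Ostenhof.
Nodal domain theorems \`a la Courant.
\emph{Doc. Math.} 9, p.~283--299 (2004). arXiv:math/0403038.

\bibitem{BCHS} G.~Berkolaiko, G.~Cox, B.~Helffer, M.~Persson Sundqvist.
Computing nodal deficiency with a refined Dirichlet-to-Neumann map.
arXiv:2201.06667 (2022).

\bibitem{BC} J.~Bertrand, B.~Colbois.
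Capacit\'e et in\'egalit\'e de Faber--Krahn dans l'espace euclidien.
arXiv:math/0504170 (2005).

\bibitem{Bo} J.~Bourgain.
On Pleijel's nodal domain theorem.
arXiv:1308.4422 (2013).

\bibitem{BD} J.~Bourgain, C.~Demeter.
The proof of the $l^2$ decoupling conjecture.
\emph{Ann. of Math.} 182, p.~351--389 (2015).

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao.
Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$.
\emph{Comm. Pure Appl. Math.} 57, p.~987--1014 (2004).

\bibitem{CJM} G.~Cox, C.K.R.T.~Jones, J.L.~Marzuola.
Manifold decompositions and indices of Schr\"odinger operators.
\emph{Indiana Univ. Math. J.} 66, p.~1573--1602 (2017).

\bibitem{FLLS} R.L.~Frank, M.~Lewin, E.H.~Lieb, R.~Seiringer.
A positive density analogue of the Lieb--Thirring inequality.
\emph{Duke Math. J.} 162, p.~435--495 (2013).

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda.
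\emph{Dirichlet forms and symmetric Markov processes.}
De Gruyter, Berlin, 1994.

\bibitem{GK} I.C.~Gohberg, M.G.~Krein.
\emph{Theory and applications of Volterra operators in Hilbert space.}
American Mathematical Society, 1970.

\bibitem{HI} A.~Hassell, V.~Ivrii.
Spectral asymptotics for the semiclassical Dirichlet to Neumann operator.
\emph{J. Spectr. Theory} 7, p.~881--905 (2017).

\bibitem{Iv} V.~Ivrii.
Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary.
\emph{Funct. Anal. Appl.} 14, p.~98--106 (1980).

\bibitem{LY} P.~Li, S.-T.~Yau.
On the Schr\"odinger equation and the eigenvalue problem.
\emph{Comm. Math. Phys.} 88, p.~309--318 (1983).

\bibitem{Ll} P.~Lloyd.
Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states.
\emph{J. Phys. C} 2, p.~1717--1725 (1969).

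\bibitem{Pl} \AA.~Pleijel.
Remarks on Courant's nodal line theorem.
\emph{Comm. Pure Appl. Math.} 9, p.~543--550 (1956).

\bibitem{Pu} A.~Pushnitski.
A representation for the spectral shift function in the case of perturbations of fixed sign.
\emph{St. Petersburg Math. J.} 9, p.~1181--1194 (1998).

\bibitem{RT} J.~Rauch, M.~Taylor.
Potential and scattering theory on wildly perturbed domains.
\emph{J. Funct. Anal.} 18, p.~27--59 (1975).

\bibitem{Hon} The honeycomb conjecture for minimax spectral partitions.
Preprint, arXiv:2612.25114 (2026).

\bibitem{Ivc} Ivrii's conjecture and the two-term Weyl law in the plane.
Preprint, arXiv:2612.30032 (2026).

\end{thebibliography}
\end{document}
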